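\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathrm e}

\begin{document}
\title{Mode-Coupling Factorization to All Orders and the Dielectric Loss Minimum of Propylene Carbonate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dielectric loss minimum of glass-forming propylene carbonate has the shape predicted by mode-coupling theory. Its position differs from that found by scattering, contrary to the factorization theorem. We extend that theorem to all orders, with rigorous error bounds, for the overdamped idealized theory. The input is the observed sublinear flank of the minimum, and the small parameter is the loss itself. No critical temperature or scaling law is assumed. We prove that such a flank in a single spectrum forces the bifurcation conditions to hold up to small errors. That spectrum then determines all others to any prescribed order, given the couplings, the plateau heights and finitely many time integrals per mode. The relation is given in closed form through third order. For the probe couplings used to fit propylene carbonate it contains only two plateau heights and one white-noise amplitude, and it orders the minima by plateau height.
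\end{abstract}
\maketitle

\section{INTRODUCTION}

Between the $\alpha$-peak and the vibrational band, the susceptibility of a supercooled liquid passes through a shallow minimum. This region provides the most specific tests of mode-coupling theory (MCT) \cite{Goetze85,book}. Close to the critical temperature $T_c$, the factorization theorem of MCT makes the spectra of all observables proportional to one function. All minima should therefore lie at the same frequency.

Schneider, Lunkenheimer, Brand, and Loidl \cite{SLBL} measured the dielectric response of propylene carbonate (PC) over 18 decades. They found excess loss in the minimum, with a high-frequency flank $\varepsilon''\sim\nu^{0.29}$, and described it by leading-order MCT with exponent parameter $\lambda=0.78$ and $T_c\approx187$~K. The same values had been obtained by light scattering \cite{Du}, but the positions of the minima disagreed. Wuttke \textit{et al.} \cite{Wuttke} confirmed the conflict with new scattering data, preferring $\lambda=0.72$ and $T_c=182$~K. It was also found in a molten salt \cite{CRN}.

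The analytical theory of such deviations rests on the formal next-to-leading-order expansion of Franosch \textit{et al.} \cite{Franosch} and Fuchs \textit{et al.} \cite{Fuchs}, in which each observable acquires a correction amplitude. G\"otze and Voigtmann \cite{GV} fitted the PC spectra from three techniques with numerical solutions of a schematic model. They concluded that the leading order is insufficient, and that a dielectric modulus scales better than the permittivity. Sperl \cite{Sperl} used an expansion of the modulus to obtain a Cole--Cole law at $T_c$. Longer formal expansions exist near higher-order singularities \cite{GS02}. We know of no published relation between two spectra that holds to all orders or has a proved remainder.

The present paper supplies such a relation. Instead of expanding in $T-T_c$, we express every correlator through the measured dielectric one. We first show that the observed flank implies the bifurcation conditions. We then prove the all-orders relation, evaluate it through third order, and apply it to the position of the minimum. The work is theoretical and contains no new data or fits.

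\section{THEORETICAL DETAILS}

\subsection{Model and hypothesis}

We consider finitely many correlators with $\phi_q(0)=1$ and
\begin{equation}
\tau_q\dot\phi_q(t)+\phi_q(t)+\int_0^t m_q(t-t')\dot\phi_q(t')\,dt'=0,\qquad m_q(t)=F_q(\phi(t)).
\label{mct}
\end{equation}
The $F_q$ are polynomials with nonnegative coefficients and $F_q(0)=0$. There are two kinds of modes. For \emph{host} modes, such as density fluctuations, $F_q$ depends on host modes only, and at least one of these polynomials is nonlinear. For \emph{probe} modes, such as dipolar or tagged-particle correlators,
\[
F_q=V_{q0}+\sum_{p\ \rm probe}V_{qp}\,\phi_p ,
\]
where the $V$ are polynomials in the host modes. We write $q\to p$ if $\phi_p$ occurs in $F_q$. We assume that every host mode can be reached from every mode by a chain of arrows. Time is measured in microscopic units, so that the $\tau_q$ and all nonzero coefficients lie in $[\delta,1/\delta]$ for a fixed $\delta>0$.

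We use the following result of G\"otze and Sj\"ogren \cite{GSj}. Equation~(\ref{mct}) has a unique solution, and $\phi_q(t)=\int\ee^{-\gamma t}\mu_q(d\gamma)$ with probability measures $\mu_q$ on $[0,\infty)$. Its long-time limit is the largest solution in the unit cube of $f_q/(1-f_q)=F_q(f)$.

Let $S[f](s)=s\int_0^\infty\ee^{-st}f(t)\,dt$, with values at $s=i\omega$ understood as limits from $\mathrm{Re}\,s>0$. The normalized susceptibilities satisfy
\begin{equation}
\chi_q(s)=1-S[\phi_q]=\int\frac{\gamma\,\mu_q(d\gamma)}{\gamma+s},\qquad
\frac1{\chi_q}=1+s\tau_q+S[m_q].
\label{lap}
\end{equation}
We write $\chi_q(i\omega)=\chi_q'(\omega)-i\chi_q''(\omega)$ with $\omega=2\pi\nu$. One mode $A$, of either kind, is the measured one. For dielectric spectroscopy $\varepsilon^*=\varepsilon_\infty+\Delta\varepsilon\,\chi_A$, where $\Delta\varepsilon$ includes the fast dynamics.

Choose a frequency $\omega_m=1/t_m\le1$, in practice that of the minimum. Put $\eta=\chi_A''(\omega_m)$ and $x_q=\phi_q(t_m)$. Our hypothesis is that, for some fixed $K$ and $0<a<1/2$,
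\begin{equation}
\chi_A''(\omega)\le K\eta\,(\omega/\omega_m)^a\quad\text{for }\omega\ge\omega_m,
\qquad x_q\ge\delta\quad\text{for all }q.
\label{H}
\end{equation}
The first condition describes the sublinear flank. The second says that no mode has completed its $\alpha$-relaxation at $t_m$. Increasing $a$ preserves (\ref{H}), so we take $a$ irrational.

Throughout, $\eta$ is below a sufficiently small constant. This constant, the positive constants $c$ and $C$, and all $O(\cdot)$ terms depend only on $\delta$, $K$, $a$, the number of modes, the degree of $F$, and the order of the expansion or derivative concerned. They do not otherwise depend on temperature or on $\omega_m$.

We define
\begin{equation}
g_q=\frac{\phi_q-x_q}{1-x_q},\qquad G=g_A,\qquad Z=S[G]=1-\frac{\chi_A}{1-x_A}.
\end{equation}
Errors are measured with
\begin{equation}
t_0=t_m\eta^{1/a},\qquad
E(\omega)=\eta\left[\Big(\frac{\omega}{\omega_m}\Big)^a+\frac{\omega_m}{\omega}\right],\qquad
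W(t)=\min\{1,E(1/t)\}.
\end{equation}
Thus $E(\omega_m)=2\eta$ and $E(1/t)=(t_0/t)^a+\eta t/t_m$. Moreover,
\begin{equation}
W(yt)\le y^{-a}W(t)\qquad(0<y\le1).
\label{dil}
\end{equation}

Let $D=t\,d/dt$. We denote by $\cO_n$ the class of functions on $t>0$ with $|D^kf|\le C_kW^n$ for every $k\ge0$. Clearly $\cO_n\cO_{n'}\subset\cO_{n+n'}$. Since $W\ge\eta$, constants of size $\eta^n$ belong to $\cO_n$.

\subsection{Bounds from a single spectrum}

\begin{lemma}\label{L1}
Under (\ref{H}), $t_0\ge c$, and for every mode
\[
1-x_q\ge c,\qquad(1-x_q)F_q(x)\le x_q,\qquad\dot\phi_q\in\cO_0,\qquad g_q\in\cO_1 .
\]
\end{lemma}

\begin{proof}
Both $\phi_q$ and $m_q$ decrease, so Eq.~(\ref{mct}) at $t_m$ gives $(1-x_q)F_q(x)\le x_q$. Equation~(\ref{lap}) gives $\chi_q(s)\ge c$ for $0<s\le1$. The inequality $y/(1+y)\le1-\ee^{-y}$ gives $\chi_q(s)\le1-x_q$ for $s\ge\omega_m$. Hence $1-x_q\ge c$. Since $\int\gamma\,\mu_q(d\gamma)=1/\tau_q$, we have $\dot\phi_q\in\cO_0$.

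Put $\ell_q=-D\phi_q\ge0$ and
\[
L_q(s)=S[\ell_q]=-s\frac{d\chi_q}{ds}=\int\frac{\gamma s}{(\gamma+s)^2}\,\mu_q(d\gamma).
\]
Comparison of the integrands shows that
\begin{equation}
L_q(s)\le\min\{\tfrac14,\chi_q''(s)\},\qquad|D^k\phi_q(t)|\le C_kL_q(1/t)\quad(k\ge1).
\label{Lb}
\end{equation}
It also shows that $sL_q(s)$ increases and $\ell_q(t)/t$ decreases. Differentiating (\ref{lap}) yields a sum of nonnegative terms,
\begin{equation}
L_q=\chi_q^2\Big(s\tau_q+\sum_pS\big[\partial_pF_q(\phi)\,\ell_p\big]\Big).
\label{Lid}
\end{equation}

Let $w(s)=(st_0)^a$. Call a mode \emph{controlled} if $L_q(s)\le Cw(s)$ for $s\ge\omega_m$. Mode $A$ is controlled by (\ref{H}). At $s=1$, Eq.~(\ref{Lid}) gives $c\le L_A(1)\le Kt_0^a$, so $t_0\ge c$.

\emph{Host modes.} Let $q\to p$ and $1\le t\le t_m$. For $t'\le t$ we have $\partial_pF_q(\phi(t'))\ge c$ and $\ell_p(t')\ge(t'/t)\ell_p(t)$. Keeping only this part of (\ref{Lid}) gives
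\begin{equation}
\ell_p(t)\le C\,L_q(1/t).
\label{arrow}
\end{equation}
If $q$ is controlled, then $\ell_p(t)\le CE(1/t)$ on $[1,t_m]$. This bound extends to $t<1$ because $\ell_p\le1$, and to $t>t_m$ because $\ell_p/t$ decreases. Applying $S$ shows that $p$ is controlled. Following arrows from $A$, we find that all host modes are controlled. Integration then gives $0\le\phi_p(t)-x_p\le Cw(1/t)$ for host modes and $t\le t_m$.

\emph{Probe modes.} Let $X$ be the supremum of $L_q(s)/[x_qw(s)]$ over all probes and all $s\ge\omega_m$. It is finite by (\ref{Lb}). For $t\le t_m$ we have
\[
V_{qp}(\phi(t))\le V_{qp}(x)+Cw(1/t),\qquad \ell_p(t)\le CXw(1/t).
\]
For $t>t_m$ we have $V_{qp}(\phi(t))\le V_{qp}(x)$. Since $2a<1$, it follows that
\[
S[V_{qp}(\phi)\ell_p]\le V_{qp}(x)\,x_pXw(s)+CXw(s)^2 .
\]
For $\omega_m\le s\le1$ we also have $s\le Cw(s)$ and
\[
\chi_q^2\sum_pV_{qp}(x)x_p\le(1-x_q)^2F_q(x)\le(1-\delta)x_q .
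\]
On this interval Eq.~(\ref{Lid}) therefore implies
\[
\frac{L_q(s)}{x_qw(s)}\le C+[1-\delta+Cw(s)]\,X .
\]
Where $Cw(s)>\delta/2$ or $s>1$, the left side is bounded by a constant $C'$, because $L_q\le1/4$. Hence $X\le\max\{C',\,C+(1-\delta/2)X\}$, and all probes are controlled.

As $sL_q$ increases, $L_q(1/t)\le CW(t)$ now holds for all $t$ and all modes. Equation~(\ref{Lb}) bounds the derivatives of $g_q$. Integration from $t_m$, together with $|g_q|\le C$, bounds $g_q$ itself.
\end{proof}

\subsection{Products in time and frequency}

Besides the pointwise product, MCT involves the product
\[
(f\circ h)(t)=\frac d{dt}\int_0^tf(t-t')h(t')\,dt',\qquad S[f\circ h]=S[f]\,S[h].
\]
Its unit is the constant $1$, and its powers are written $f^{\circ j}$. A function in $\cO_n$ need not have a transform of order $E^n$, because it may be of order one at $t\sim t_0$. This is the obstacle to high orders. To handle it, let $I$ denote integration from $0$, and let $\cN_n$ consist of the bounded functions with $t^{-n}I^nf\in\cO_n$. Differentiation shows that $\cN_n\subset\cO_n$. Put $n_a=\lfloor na\rfloor$.

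\begin{lemma}\label{L2}
(i) $\cN_n\circ\cN_{n'}\subset\cN_{n+n'}$.

(ii) If $f\in\cN_n$, then $|(\omega\,d/d\omega)^kS[f](i\omega)|\le C_kE(\omega)^n$ for all $\omega>0$ and $k\ge0$.

(iii) If $f\in\cO_n$, there are unique numbers $\theta_l$ such that $\tilde f=f-\sum_{l=1}^{n_a}\theta_l\ee^{-lt/t_0}$ satisfies $\int_0^{t_m}t^j\tilde f\,dt=0$ for $0\le j<n_a$. They are $O(1)$, and $\tilde f\in\cN_n$. In particular, $\cO_n=\cN_n$ if $na<1$.
\end{lemma}

\begin{proof}
(i) Write $I^nf=t^nf_1$ and $I^{n'}h=t^{n'}h_1$. Then
\[
I^{n+n'+1}(f\circ h)=t^{n+n'+1}\int_0^1y^n(1-y)^{n'}f_1(yt)\,h_1((1-y)t)\,dy .
\]
By (\ref{dil}) and the Leibniz rule, the integral lies in $\cO_{n+n'}$. Differentiating once gives the claim.

(ii) Put $U=I^nf$. Then $S[f]=s^nS[U]$ and $|d^jU/dt^j|\le Ct^{n-j}W^n$. Let $\mathrm{Re}\,s>0$ and $|s|=\omega$. For $t<1/\omega$ we have $W\le(\omega t)^{-a}E(\omega)$, so this range contributes $O(E^n)$.

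For $t>1/\omega$ we have $W\le\omega tE(\omega)$, and we integrate by parts $2n+2$ times. The boundary terms are $O(E^n)$, and the remaining term is at most $CE^n\int_1^\infty y^{-2}dy$. The resulting expression is continuous up to $s=i\omega$. For the derivatives, note that $s\,d/ds$ replaces $U$ by $(n-D)U$, which obeys the same bounds.

(iii) For $j<n_a$ we have $j+1<na$. Since $W\le\min\{1,2(t_0/t)^a\}$ for $t\le t_m$, the $j$th moment of $f$ is $O(t_0^{j+1})$. After division by $t_0^{j+1}$, the matrix of moments of the exponentials tends to $j!\,l^{-j-1}$ as $\eta\to0$. This is a rescaled Vandermonde matrix. Hence the $\theta_l$ are unique and bounded, and $\tilde f\in\cO_n$.

We claim that for every $j\ge0$
\[
\Big|\int_0^tt'^j\tilde f(t')\,dt'\Big|\le Ct^{j+1}W(t)^n .
\]
For $j\ge n_a$ this follows from (\ref{dil}). For $t\le t_0$ it is immediate, because $W=1$. In the remaining cases the integral equals $\int_{t_m}^t$, since the moment vanishes. For $t_0\le t\le t_m$ this is at most $Ct^{j+1}(t_0/t)^{na}$. For $t>t_m$ we use $W(t')\le2W(t)$ on $[t_m,t]$. This proves the claim.

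It follows that $f_j=t^{-j}I^j\tilde f$ is $O(W^n)$ for all $j$. The identity $Df_j=f_{j-1}-jf_j$ then gives $f_j\in\cO_n$ by induction.
\end{proof}

\section{RESULTS}

\subsection{Sublinear loss and the bifurcation conditions}

We expand the memory kernel about the values $x_q$:
\begin{equation}
(1-x_q)(1+m_q)-1=\rho_q+(\Lambda g)_q+Q_q(g).
\label{exp}
\end{equation}
Here
\[
\rho_q=(1-x_q)F_q(x)-x_q,\qquad\Lambda_{qp}=(1-x_q)\,\partial_pF_q(x)\,(1-x_p),
\]
and $Q(g)=Q_2(g,g)+Q_3(g,g,g)+\dots$ is a finite sum of symmetric multilinear terms. Products and powers of vectors are taken componentwise. Let $r$ be the Perron eigenvalue of the host block of $\Lambda$. The conditions for an MCT bifurcation are $\rho=0$ and $r=1$ \cite{book}.

\begin{theorem}\label{T1}
Under (\ref{H}), $\rho=O(\eta^2)$ and $r=1+O(\eta)$. Moreover, for every $n\ge2$,
\begin{equation}
\rho+\Lambda g+Q(g)=\sum_{j=1}^{n-1}g^{\circ j}+\cO_n .
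\label{struct}
\end{equation}
\end{theorem}

\begin{proof}
Drop the mode index and call the left side of (\ref{exp}) $N$. Equation~(\ref{mct}) is equivalent to $(1+N)\circ(1-g)=1+\tau\dot\phi$. Taking the $\circ$-product with $\Sigma=\sum_{j=0}^{n-1}g^{\circ j}$ gives the exact identity
\[
N=\sum_{j=1}^{n-1}g^{\circ j}+(1+N)\circ g^{\circ n}+\tau\,\dot\phi\circ\Sigma .
\]
We have $1+N\in\cN_0$ and $g\in\cN_1$, so the middle term lies in $\cN_n$.

The last term lies in $\cO_0$. This suffices for $t\le1$, where $W\ge c$. For $t\ge1$ we use
\[
I(\dot\phi\circ\Sigma)=(\phi-1)\circ\Sigma=(1-x)(g^{\circ n}-1).
\]
Thus $\dot\phi\circ\Sigma=(1-x)t^{-1}Dg^{\circ n}$, which obeys the bounds of $\cO_n$. This proves (\ref{struct}).

Now set $n=2$. At $t=t_m$ we have $g=0$, so $\rho=O(\eta^2)$. Hence $(1-\Lambda)g\in\cO_2=\cN_2$. Put
\[
y_q=\mathrm{Im}\,S[g_q](i\omega_m)=\frac{\chi_q''(\omega_m)}{1-x_q}\ge0 .
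\]
Then $y_A\ge\eta$, and Lemma~\ref{L2}(ii) gives $(1-\Lambda)y=O(\eta^2)$.

For a probe $q$, Lemma~\ref{L1} gives
\begin{equation}
\sum_{p\ \rm probe}\Lambda_{qp}\frac{x_p}{1-x_p}\le(1-x_q)F_q(x)\le(1-\delta)\frac{x_q}{1-x_q}.
\label{sub}
\end{equation}
The probe block is therefore a contraction in a weighted maximum norm, and $|y_{\rm probe}|\le C|y_{\rm host}|+C\eta^2$. It follows that $|y_{\rm host}|\ge c\eta$.

The host block is irreducible, with nonzero entries between $c$ and $C$. Its left Perron vector thus has positive components of comparable size. Extended by zeros, it is a left eigenvector $\hat e$ of $\Lambda$. Therefore $(1-r)\,\hat e\cdot y=O(\eta^2)$ with $\hat e\cdot y\ge c\eta$.
\end{proof}

\subsection{Factorization to all orders}

By (\ref{sub}), $r$ is a simple eigenvalue of the full matrix $\Lambda$. The probe components of its right eigenvector $e$ follow from the host components by a convergent Neumann series with nonnegative terms. Every probe has a path to the host, so all components of $e$ are positive and comparable. We normalize $e_A=1$ and $\hat e\cdot e=1$.

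For a vector $y$, define $Ry$ as the vector $z$ in the solution $(z,\alpha)$ of
\[
(1-\Lambda)z+\alpha e=y,\qquad z_A=0 .
\]
The matrix $R$ exists and is uniformly bounded. To see this, first replace $1-\Lambda$ by $r-\Lambda$ and take $y=0$. Multiplication by $\hat e$ gives $\alpha=0$. Then $z\propto e$, and $z_A=0$ forces $z=0$. The matrices $\Lambda$ with a given zero pattern, nonzero entries in $[c,C]$, probe spectral radius at most $1-\delta$, and $r\ge1-\delta/2$ form a compact set. The inverse is therefore uniformly bounded, and it remains so under the perturbation $r-1=O(\eta)$.

Since $Re=0$, we have the identity
\begin{equation}
g=eG+R(1-\Lambda)g .
\label{split}
\end{equation}
We define approximations built from the measured function $G$. Let $g^{(2)}=eG$, and for $n\ge3$ let
\begin{equation}
g^{(n)}=eG+R\Big[\rho+Q\big(g^{(n-1)}\big)-\sum_{j=2}^{n-1}\big(g^{(n-1)}\big)^{\circ j}\Big]
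+\sum_{l=1}^{n_a}\theta_l^{(n)}\ee^{-lt/t_0}.
\label{iter}
\end{equation}
The vectors $\theta_l^{(n)}$ are fixed by requiring that $g^{(n)}$ and $g$ have the same moments $\int_0^{t_m}t^j(\cdot)\,dt$ for $0\le j<n_a$.

\begin{theorem}\label{T2}
Assume (\ref{H}). For every $n\ge2$ and every mode $B$, the $\theta_l^{(n)}$ are bounded, and
\begin{equation}
\big|g_B(t)-g_B^{(n)}(t)\big|\le C_nW(t)^n,\qquad
\Big|\chi_B(i\omega)-(1-x_B)\big(1-S[g_B^{(n)}](i\omega)\big)\Big|\le C_nE(\omega)^n
\label{main}
\end{equation}
for all $t,\omega>0$.
\end{theorem}

\begin{proof}
We show that $g-g^{(n)}\in\cN_n$, which implies (\ref{main}) by Lemma~\ref{L2}(ii). For $n=2$ this follows from (\ref{split}) and $(1-\Lambda)g\in\cN_2$. For $n\ge3$, Eqs.~(\ref{struct}) and (\ref{split}) give
\[
g=eG+R\Big[\rho+Q(g)-\sum_{j=2}^{n-1}g^{\circ j}\Big]+\cO_n .
\]

Suppose that $d=g-g^{(n-1)}\in\cN_{n-1}$. Both $g$ and $g^{(n-1)}$ then lie in $\cO_1=\cN_1$. Every term of $Q(g)-Q(g^{(n-1)})$ contains a component of $d$ and at least one further factor from $\cO_1$, so it lies in $\cO_n$. Every term of $g^{\circ j}-(g^{(n-1)})^{\circ j}$ is a $\circ$-product of $d$ with $j-1\ge1$ factors from $\cN_1$. It lies in $\cO_n$ by Lemma~\ref{L2}(i).

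Thus $g$ differs from the first two terms of (\ref{iter}) by an element of $\cO_n$. By Lemma~\ref{L2}(iii), the last term of (\ref{iter}) turns this difference into an element of $\cN_n$.
\end{proof}

On any fixed interval of $\omega/\omega_m$ the error is $O(\eta^n)$. The case $n=2$ is the usual factorization. Besides $G$, the couplings and the plateau heights $x_q$, the construction needs only $\lfloor na\rfloor$ numbers per mode. For $a\approx0.29$, none is needed for an error $O(\eta^3)$, and one suffices for an error $O(\eta^6)$.

\subsection{Closed form through third order}

In the rest of this section we assume (\ref{H}) with $a<1/3$, so that $\cO_3=\cN_3$. This covers the values $a=0.29$, $0.30$ and $0.32$ reported for PC \cite{SLBL,GV,Wuttke}. Put
\begin{equation}
\lambda=\frac{\hat e\cdot Q_2(e,e)}{\hat e\cdot e^2},\qquad
\kappa=R\Big[\frac{Q_2(e,e)}\lambda-e^2\Big].
\end{equation}
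Here $\lambda$ is the usual expression for the exponent parameter, evaluated at $x$. Since the host is nonlinear, $\lambda\ge c$.

\begin{corollary}\label{C1}
For each mode $B$ there are bounded real constants $c_0,\dots,c_5$ such that, wherever $E(\omega)\le1$,
\begin{equation}
1-\frac{\chi_B}{1-x_B}=c_0+c_1Z+c_2Z^2+c_3Z^3+c_4S[G^3]+c_5\,i\omega t_0+O(E^4).
\label{third}
\end{equation}
The constants $c_0,\dots,c_4$ depend only on the couplings and on $x$. They satisfy $c_0=O(\eta^2)$, $c_1=e_B+O(\eta)$ and $c_2=\kappa_B+O(\eta)$.
\end{corollary}

\begin{proof}
Write $g=eG+z$ with $z\in\cO_2$. Equation~(\ref{struct}) with $n=4$ becomes
\begin{align}
(1-\Lambda)g&=\rho+Q_2(e,e)\,G^2-e^2\,G\circ G+U,\label{Y}\\
U&=2Q_2(e,z)\,G-2e\,(G\circ z)+Q_3(e,e,e)\,G^3-e^3G^{\circ3}+\cO_4 .\nonumber
\end{align}
Multiplication by $\hat e$ gives
\begin{equation}
\lambda G^2=G\circ G+\frac{(1-r)G-\hat e\cdot\rho}{\hat e\cdot e^2}+\tilde U,\qquad
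\tilde U=\frac{\hat e\cdot[(1-r)z-U]}{\hat e\cdot e^2}.
\label{beta}
\end{equation}
Both $U$ and $\tilde U$ lie in $\cO_3$. Since $z=R(1-\Lambda)g$, modulo $\cO_3$ the vector $z$ is a bounded linear combination of $\eta^2$, $\eta G$ and $G\circ G$. By (\ref{beta}) it is equally a bounded combination of $\eta^2$, $\eta G$ and $G^2$.

Let $\mathcal U$ denote the bounded combinations of $\eta^3$, $\eta^2G$, $\eta\,G\circ G$, $G^{\circ3}$ and $G^3$, modulo $\cO_4$. The first form of $z$ puts $\eta z$ and $G\circ z$ in $\mathcal U$. The second puts $Gz$ in $\mathcal U$, because $\eta G^2\in\mathcal U$ by (\ref{beta}). Hence $U$ and $\tilde U$ lie in $\mathcal U$.

Eliminating $G^2$ from (\ref{Y}) by (\ref{beta}) and using (\ref{split}), we obtain
\begin{equation}
g_B=c_0+c_1G+c_2\,G\circ G+c_3G^{\circ3}+c_4G^3+\cO_4
\label{thirdt}
\end{equation}
with the stated coefficients. By Lemma~\ref{L2}, the remainder has the transform $c_5\,i\omega t_0/(1+i\omega t_0)+O(E^4)$. Finally, $(\omega t_0)^2\le E^{2/a}\le E^4$.
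\end{proof}

The PC fits of Ref.~\cite{GV} use Sj\"ogren's coupling \cite{Sj}, $m_q=v_q\psi\phi_q$, where $\psi$ is a host correlator. In this case the host can be eliminated completely.

\begin{corollary}\label{C2}
Let $A$ and $B$ be Sj\"ogren probes coupled to the same $\psi$. Put
\[
f_A=x_A,\qquad f_B=1-\frac{v_A}{v_B}(1-x_A),\qquad\Delta=\frac1{f_B}-\frac1{f_A},\qquad J=G^2-G\circ G .
\]
Then $f_B=x_B+O(\eta^2)$, and for any host
\begin{equation}
\frac{\phi_B-f_B}{1-f_B}=G+\Delta\Big[J+G^3-G^{\circ3}+(\Delta-1)\,GJ-\frac2{f_B}\,G\circ J\Big]+\cO_4 .
\label{sj}
\end{equation}
\end{corollary}

\begin{proof}
For $q=A,B$, the estimate $\rho_q=O(\eta^2)$ reads $v_q(1-x_q)\psi(t_m)=1+O(\eta^2)$. Hence $f_B=x_B+O(\eta^2)$. The function $u=v_q(1-f_q)\psi-1$ is the same for both probes and lies in $\cO_1$. So do the functions $h_q=(\phi_q-f_q)/(1-f_q)$, with $h_A=G$.

The proof of (\ref{struct}) remains valid with $f_q,h_q$ in place of $x_q,g_q$, since it did not use $g_q(t_m)=0$. The left side is now $f_qu+(1-f_q)(h_q+uh_q)$. Rearranging gives
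\begin{equation}
h_q-u+uh_q=\frac1{f_q}\big(uh_q-h_q\circ h_q-h_q^{\circ3}\big)+\cO_4 .
\label{hq}
\end{equation}
For $q=A$ this yields $u=G+G^2-J/f_A+\cO_3$. The bracket for $q=A$ is therefore
\[
H=J+G^3-G^{\circ3}-GJ/f_A+\cO_4 .
\]
Put $d=h_B-G\in\cO_2$. Subtracting the two equations (\ref{hq}) gives
\[
d+Gd=\Delta\,H+\frac{Gd-2\,G\circ d}{f_B}+\cO_4 .
\]
Thus $d=\Delta\,J+\cO_3$. Inserting this into $Gd$ and $G\circ d$ gives (\ref{sj}).
\end{proof}

As in (\ref{third}), the transform of the remainder is a white-noise term plus $O(E^4)$. Neither $\lambda$ nor $T_c$ appears in (\ref{sj}).

\subsection{Position of the minimum}

\begin{corollary}\label{C3}
Suppose that $\chi_A''$ has a minimum at $\omega_m$, with curvature $\zeta=d^2\ln\chi_A''/d(\ln\omega)^2\ge\delta$. Then $\chi_B''$ has exactly one minimum $\omega_B$ with $|\ln(\omega_B/\omega_m)|\le c$, and
\begin{equation}
\ln\frac{\omega_m}{\omega_B}=\frac2\zeta\,\frac{\kappa_B}{e_B}
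\left|\frac{d\ln\chi_A'}{d\ln\omega}\right|_{\omega_m}+O(\eta^2).
\label{shift}
\end{equation}
For the probes of Corollary~\ref{C2}, this holds with $\kappa_B/e_B$ replaced by $\Delta(1-\lambda)/\lambda$.
\end{corollary}

\begin{proof}
Let $\xi=\ln(\omega/\omega_m)$ with $|\xi|\le1$. A superposition of Debye losses has a logarithmic slope between $-1$ and $1$, so $\mathrm{Im}\,Z\ge c\eta$. By Lemma~\ref{L2}(ii), $Z$ and its $\xi$-derivatives are $O(\eta)$. The last three terms of (\ref{thirdt}) lie in $\cN_3$. Taking imaginary parts of the transforms gives
\begin{equation}
\frac{\chi_B''}{\chi_A''}=\frac{1-x_B}{1-x_A}\,\big(c_1+2c_2\,\mathrm{Re}\,Z\big)+O(\eta^2),
\label{ratio}
\end{equation}
and this estimate may be differentiated in $\xi$. Therefore
\[
\frac{d\ln\chi_B''}{d\xi}=\zeta\xi+\frac{2c_2}{c_1}\,\frac{d\,\mathrm{Re}\,Z}{d\xi}\bigg|_{\xi=0}+O(\xi^2+\eta^2).
\]
The next derivative is $\zeta+O(|\xi|+\eta)$. Hence there is a unique nearby zero, it is a minimum, and it lies at $\xi=O(\eta)$. Since $\chi_A'$ decreases, $d\,\mathrm{Re}\,Z/d\xi=|d\ln\chi_A'/d\xi|+O(\eta^2)$. This proves (\ref{shift}).

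For Sj\"ogren probes, insert (\ref{beta}) into (\ref{sj}). Modulo $\cO_3$ this gives the same form, with $c_1=1+O(\eta)$ and $c_2=\Delta(1-\lambda)/\lambda+O(\eta)$.
\end{proof}

\section{DISCUSSION}

\subsection{$\varepsilon''(\nu)$-minimum}

The fits of Ref.~\cite{SLBL} for $T\ge193$~K use
\[
\varepsilon''=\varepsilon_{\min}\,\frac{a(\nu/\nu_{\min})^{-b}+b(\nu/\nu_{\min})^a}{a+b},\qquad a=0.29,\quad b=0.5 .
\]
This function obeys the flank condition in (\ref{H}) with $K=1$, and its curvature is $\zeta=ab=0.145$. The usual analysis assumes a nearby singularity and deduces such a flank. Theorem~\ref{T1} gives a converse: within Eq.~(\ref{mct}), a small sublinear loss on the plateau cannot occur unless the bifurcation conditions nearly hold.

We use (\ref{H}) as an experimental input. It is also realized by exact solutions with arbitrarily small $\eta$, as the following argument shows without appeal to scaling laws.

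\begin{proposition}
Let the host be the single mode $\psi$ with $F=[(2\lambda_0-1)\psi+\psi^2]/\lambda_0^2$ and $0.9<\lambda_0<1$. Add any Sj\"ogren probes with $v_q(1-\lambda_0)>1$. If $\sqrt{(1-\lambda_0)/\lambda_0}<a<1/3$, then for each choice of $A$, (\ref{H}) holds with $K=1$ along a sequence with $\omega_m\to0$ and $\eta\to0$.
\end{proposition}

\begin{proof}
The long-time limits are $1-\lambda_0$ and $1-1/[v_q(1-\lambda_0)]$. They are positive, so the $x_q$ are bounded below for every $t_m$.

Put $y=(\psi-1+\lambda_0)/\lambda_0$ and $Y=S[y]$ for real $s>0$. Since $\lambda_0(1+F)=1+y+\lambda_0y^2$, Eq.~(\ref{lap}) gives $\lambda_0S[y^2]\le Y^2/(1-Y)$. By the Cauchy--Schwarz inequality,
\[
s\frac{dY}{ds}=S[(1-st)(y-Y)]\le\big(S[y^2]-Y^2\big)^{1/2}\le Y\Big[\frac1{\lambda_0(1-Y)}-1\Big]^{1/2}.
\]
As $s\to0$ we have $Y\to0$, so this inequality implies $Y/s^a\to\infty$.

If $\chi_A''/\omega^a$ were bounded, (\ref{Lb}) and (\ref{arrow}) would give $-Dy\le Ct^{-a}$. Then $Y\le Cs^a$, a contradiction. Now let $\omega_m$ maximize $\chi_A''/\omega^a$ on $[\epsilon,\infty)$, and let $\epsilon\to0$. Then $\omega_m\to0$, and $\eta\to0$ by dominated convergence.
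\end{proof}

\subsection{Comparison with scattering results}

Let $A$ be the dielectric and $B$ the light-scattering mode, both with Sj\"ogren couplings. With $\lambda=0.78$ and $\zeta=0.145$, the leading term of (\ref{shift}) is
\begin{equation}
\ln\frac{\nu_{\min}^{\rm de}}{\nu_{\min}^{\rm ls}}\approx3.9\,
\Big(\frac1{f_{\rm ls}}-\frac1{f_{\rm de}}\Big)
\left|\frac{d\ln(\varepsilon'-\varepsilon_\infty)}{d\ln\nu}\right|_{\nu_{\min}} .
\end{equation}
The probe with the stronger $\alpha$-process has its minimum at the higher frequency, and the shift vanishes with the minimum loss.

Both features agree qualitatively with experiment. Relative to the vibrational band, the dielectric $\alpha$-peak of PC is about four times stronger than the light-scattering one. The minima coincide at 193--213~K, and the dielectric minimum rises faster at higher temperatures \cite{Wuttke}.

Equation~(\ref{ratio}) offers a test that needs no model for the couplings. Near the minimum, $\chi''_{\rm ls}/\varepsilon''$ plotted against $\varepsilon'$ should be a straight line up to $O(\eta^2)$. Absolute scattering intensities are not required.

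\subsection{Comparison with earlier expansions}

The splitting (\ref{split}) is the standard Lyapunov--Schmidt reduction used in MCT \cite{Goetze85,Franosch}. Equation~(\ref{beta}) is a version of G\"otze's $\beta$-relaxation equation. Friction-free equations like (\ref{struct}) were studied by Fuchs and Voigtmann \cite{FV}, and the subtraction of moments in Lemma~\ref{L2} is a classical device of asymptotic analysis.

At second order, $\kappa_B/e_B$ corresponds to the difference of two correction amplitudes of Refs.~\cite{Franosch,Fuchs}. The explanation of shifted minima by these amplitudes is due to those works and to Ref.~\cite{GV}. Corollary~\ref{C3} adds a proved remainder and expresses the shift through the measured spectrum. The main additions are the converse in Theorem~\ref{T1}, the all-orders relation of Theorem~\ref{T2}, and the third-order formulas (\ref{third}) and (\ref{sj}).

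The exponentials in (\ref{iter}) represent a real effect. Two probes with the same kernel $m_q=V_{q0}$ obey $1/\chi_B-1/\chi_A=i\omega(\tau_B-\tau_A)$ exactly. For $a=0.29$, the white-noise term in (\ref{third}) is at most of order $\eta^{1/a}\approx\eta^{3.4}$ at the minimum. It thus enters between the third and fourth orders.

\subsection{Boson peak and hopping}

The proofs concern overdamped dynamics without hopping. Lemma~\ref{L1} relies on a positive distribution of relaxation rates, and we have not proved it in the presence of inertia. Corollary~\ref{C2} therefore applies to the overdamped, idealized version of the model of Ref.~\cite{GV}. The boson peak and the excess wing are outside its scope.

We have not evaluated the constants $C_n$, and we do not claim that (\ref{iter}) converges at fixed $\eta$. How many orders are useful for PC at a given temperature must be decided by comparison with the data.

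\section{CONCLUSIONS}

The PC spectra of Ref.~\cite{SLBL} agreed with MCT in line shape and critical parameters, but not with its factorization theorem. For the overdamped idealized theory, the sublinear flank found there implies the bifurcation conditions up to errors controlled by the loss. It also implies a relation between the dielectric spectrum and every other spectrum, with an error of any prescribed order in the minimum loss. For Sj\"ogren probes, Eq.~(\ref{sj}) predicts the scattering spectrum from the dielectric one through third order, using two plateau heights and one white-noise amplitude. This allows MCT to be tested across techniques without first choosing $\lambda$ or $T_c$.

\begin{thebibliography}{99}
\bibitem{Goetze85} W. G\"otze, Z. Phys. B {\bf 60}, 195 (1985).
\bibitem{book} W. G\"otze, {\it Complex Dynamics of Glass-Forming Liquids} (Oxford University Press, Oxford, 2009).
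\bibitem{SLBL} U. Schneider, P. Lunkenheimer, R. Brand, and A. Loidl, Phys. Rev. E {\bf 59}, 6924 (1999); arXiv:cond-mat/9812179.
\bibitem{Du} W.M. Du, G. Li, H.Z. Cummins, M. Fuchs, J. Toulouse, and L.A. Knauss, Phys. Rev. E {\bf 49}, 2192 (1994).
\bibitem{Wuttke} J. Wuttke {\it et al.}, Phys. Rev. E {\bf 61}, 2730 (2000); arXiv:cond-mat/9908476.
\bibitem{CRN} M. Goldammer {\it et al.}, arXiv:cond-mat/0101429.
\bibitem{Franosch} T. Franosch, M. Fuchs, W. G\"otze, M.R. Mayr, and A.P. Singh, Phys. Rev. E {\bf 55}, 7153 (1997).
\bibitem{Fuchs} M. Fuchs, W. G\"otze, and M.R. Mayr, Phys. Rev. E {\bf 58}, 3384 (1998).
\bibitem{GV} W. G\"otze and Th. Voigtmann, Phys. Rev. E {\bf 61}, 4133 (2000); arXiv:cond-mat/0001188.
\bibitem{Sperl} M. Sperl, Phys. Rev. E {\bf 74}, 011503 (2006); arXiv:cond-mat/0602571.
\bibitem{GS02} W. G\"otze and M. Sperl, Phys. Rev. E {\bf 66}, 011405 (2002); arXiv:cond-mat/0205289.
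\bibitem{GSj} W. G\"otze and L. Sj\"ogren, J. Math. Anal. Appl. {\bf 195}, 230 (1995).
\bibitem{Sj} L. Sj\"ogren, Phys. Rev. A {\bf 33}, 1254 (1986).
\bibitem{FV} M. Fuchs and Th. Voigtmann, Philos. Mag. B {\bf 79}, 1799 (1999); arXiv:cond-mat/9904282.
\end{thebibliography}
\end{document}
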